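\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{\bf Helicity analysis of the rare radiative $B_c\to D_s^*\gamma$ decay:
destructive interference and one-loop corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The helicity amplitudes of $B_c\to D_s^*\gamma$ are calculated in the
factorization approach, with photon emission from the $B_c$ included through
order $\alpha_s$ and order $v^2$. Weak annihilation and the electromagnetic
penguin are found to interfere destructively, whereas the existing sum rule and
quark model predictions have constructive interference. The branching ratio is
$(1.5^{+2.4}_{-1.0})\times10^{-6}$, an order of magnitude below the sum rule
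prediction. Right-handed photons contribute
$(4.3^{+1.9}_{-1.6})\times10^{-7}$. This part is almost independent of the
poorly known penguin form factor and sets a lower limit on the rate. The
branching ratio of $B_c\to D^*\gamma$ is $(7^{+7}_{-4})\times10^{-8}$.
\end{abstract}

\section{Introduction}

Both constituents of the $B_c$ meson are heavy, and they annihilate through the
CKM element $V_{cb}$. This distinguishes its radiative decays from those of the
lighter $B$ mesons. In $B\to K^*\gamma$, weak annihilation (WA) is a small
correction to the electromagnetic penguin (EP). In $B_c\to D_s^*\gamma$ the two
mechanisms have the same CKM factor and comparable size. The rate to be
expected at the LHC therefore depends strongly on their relative sign.

The decay has been studied in perturbative QCD \cite{Du,Lu} and in a
relativistic independent quark model \cite{Barik}. Azizi and Bashiry \cite{AB}
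used QCD sum rules and obtained a branching ratio of $2.46\times10^{-5}$,
dominated by WA. The latest dedicated calculation known to us is the
Bethe--Salpeter analysis of Ju et al.\ \cite{Ju}. It gives $9.6\times10^{-6}$,
or $6.3\times10^{-6}$ once charmonium cascades are added. The interference is
constructive in \cite{Du,Barik,AB,Ju}, and none of these works includes
$O(\alpha_s)$ corrections to the annihilation matrix elements. Annihilation
also matters in recent studies of $B_c\to D_s^*\ell^+\ell^-$ at low dilepton
mass \cite{Salam}.

Here we derive both mechanisms with one set of phase conventions and find that
they interfere destructively. The cancellation makes higher orders important,
so we include the one-loop and relativistic corrections to photon emission from
the $B_c$. It also exposes a sizeable right-handed photon component, which is
determined essentially by decay constants and masses.

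We use several ideas from other decays. The $O(\alpha_s)$ and $O(v^2)$
corrections to the $B_c\to\gamma$ form factors were first calculated by Wang and
Zhu \cite{WZ}, for $B_c\to\gamma\ell\nu$. We derive them below in a short
closed form in the helicity basis. The use of a Ward identity for emission from
the final meson is known for light quarks \cite{GP,KW}, and the role of the
scalar penguin operator was pointed out in \cite{KN}. The next-to-leading order
penguin coefficient is taken from Bosch and Buchalla \cite{BB}, whose
$B\to\rho\gamma$ amplitude also gives an independent check of our sign. The new
results are the helicity amplitudes of $B_c\to D_{(s)}^*\gamma$ at this order
and the rates that follow from them.

In section 2 we construct the helicity amplitudes. Section 3 contains the
corrections to the annihilation form factors. In section 4 the sign of the
penguin form factor is fixed by a three-point sum rule. Section 5 gives the
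numerical results, the comparison with other approaches and our conclusions.

\section{Helicity amplitudes of the $B_c\to D_s^*\gamma$ decay}

Consider $B_c^-(P)\to V(p,\eta)\,\gamma(q,\epsilon)$ with $V=D_s^{*-}$. We write
$P=Mv$ and $E=v\cdot q=(M^2-m_V^2)/2M$. Both polarization vectors are taken
orthogonal to $p$ and $q$. Define
\begin{equation}
w=\epsilon^*\!\cdot\eta^*,\qquad \Sigma=\slashed q\slashed\epsilon^*,\qquad
P_{L,R}=\tfrac12(1\mp\gamma_5).
\end{equation}
For the two allowed helicity configurations $|w|=1$. A left-handed photon
($h=L$) has $\Sigma=\Sigma P_R$, and a right-handed one ($h=R$) has
$\Sigma=\Sigma P_L$.

We use $D_\mu=\partial_\mu+ieQA_\mu$, the convention in which $C_7<0$ \cite{BB}.
Neglecting $V_{ub}V_{us}^*$, CKM unitarity gives
$V_{tb}V_{ts}^*=-V_{cb}V_{cs}^*\equiv-\lambda_c$, and
\begin{align}
{\cal L}&=-\frac{4G_F}{\sqrt2}\lambda_c\Big[\bar a\,
(\bar s\gamma_\mu P_Lc)(\bar c\gamma^\mu P_Lb)
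-2a_6(\bar sP_Rc)(\bar cP_Lb)+a_7O_7\Big],\label{L}\\
O_7&=\frac{e}{16\pi^2}\,\bar s\sigma^{\mu\nu}
(\bar m_bP_R+\bar m_sP_L)b\,F_{\mu\nu}.\nonumber
\end{align}
Here $\bar a=a_1+a_4$, the $a_i$ are the usual factorization coefficients, and
$\bar m_q$ are running masses. The quark-loop and chromomagnetic corrections
are contained in $a_7$.

A single gluon cannot connect two color-singlet currents. The annihilation
matrix elements of the singlet operators in (\ref{L}) therefore factorize
through $O(\alpha_s)$. Color-octet operators start at $O(\alpha_s)$ with smaller
coefficients. We do not calculate them, and allow for them in the errors.

The phases of the meson states are fixed, for the whole paper, by
\begin{equation}\label{phase}
\av{0|\bar c\gamma^\mu P_Lb|B_c}=\tfrac12f_BP^\mu,\qquad
\av{V|\bar s\gamma^\mu P_Lc|0}=\tfrac12f_Vm_V\eta^{*\mu},\qquad f_B,f_V>0 .
\end{equation}
The equations of motion then give
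$\av{0|\bar c\gamma_5b|B_c}=f_BM^2/(\bar m_b+\bar m_c)$.

Emission from the $B_c$ is described by two form factors $I_h$,
\begin{equation}\label{Idef}
\av{\gamma_h|\bar c\slashed\eta^*P_Lb|B_c}=\tfrac e2f_B\,w\,I_h .
\end{equation}
The photon is hard, so they can be calculated in nonrelativistic QCD
\cite{BBL,WZ}. At lowest order the quarks carry momenta $x_bP$ and $x_cP$, and
their spinors are replaced by $\Pi=\frac14f_B(\slashed P+M)\gamma_5$. The left
side of (\ref{Idef}) is then
\begin{equation}
\frac{e}{2P\cdot q}\left\{\frac{Q_c}{x_c}\Tr[\Sigma\slashed\eta^*P_L\Pi]
+\frac{Q_b}{x_b}\Tr[\slashed\eta^*P_L\Sigma\,\Pi]\right\}.
\end{equation}
The first trace equals $f_Bw\,P\cdot q$ for $h=L$ and vanishes for $h=R$. The
second equals $-f_Bw\,P\cdot q$ for $h=R$ and vanishes for $h=L$. Hence
\begin{equation}\label{tree}
I_L^{(0)}=Q_c/x_c,\qquad I_R^{(0)}=-Q_b/x_b .
\end{equation}

When the photon comes from the final meson, (\ref{phase}) shows that only the
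divergence of the $\bar sc$ current enters. It is
\begin{equation}
i\partial_\mu(\bar s\gamma^\mu P_Lc)=\bar m_c\,\bar sP_Rc-\bar m_s\,\bar sP_Lc
+e(Q_c-Q_s)\,\bar s\slashed AP_Lc .
\end{equation}
Since $Q_c-Q_s=1$, we have to all orders in $\alpha_s$
\begin{align}
P_\mu\av{V\gamma_h|\bar s\gamma^\mu P_Lc|0}&=\tfrac e2f_Vm_Vw\,(-1+\delta_h),
\label{ward}\\
\av{V\gamma_h|\bar m_c\,\bar sP_Rc-\bar m_s\,\bar sP_Lc|0}
&\equiv-\tfrac e2f_Vm_Vw\,\delta_h .\nonumber
\end{align}
Thus the contact term $-1$ is exact, and the structure of the $D_s^*$ enters
only through $\delta_h$.

The scalar densities are probed at the large momentum transfer $P^2=M^2$, so we
evaluate $\delta_h$ at leading twist. Let $u$ be the momentum fraction of the
$s$ quark and $\bar u=1-u$. The two emission graphs replace $P_{R,L}$ by
$-e(Q_s/u+Q_c/\bar u)\Sigma P_{R,L}/(2p\cdot q)$. Taking the trace with
$\frac14f_V^\perp\slashed\eta^*\slashed p\,\phi_\perp(u)$ gives
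\begin{equation}\label{delta}
\delta_L=\frac{\bar m_cf_V^\perp}{m_Vf_V}\int_0^1du\,\phi_\perp(u)
\Big(\frac{Q_s}{u}+\frac{Q_c}{\bar u}\Big),\qquad
\delta_R=-\frac{\bar m_s}{\bar m_c}\,\delta_L .
\end{equation}

For the penguin, an outgoing photon gives
$\sigma^{\mu\nu}F_{\mu\nu}\to-2\Sigma$. For $h=L$ we define
\begin{equation}\label{T1}
\av{V|\bar s\,\Sigma P_Rb|B_c}=-2(p\cdot q)\,w\,T_1 .
\end{equation}
This is the standard normalization of $T_1(0)$, half of that used in \cite{AB}.
By parity, the matrix element with $h=R$ and $P_L$ has the opposite sign. The
sign of $T_1$ is not a convention, because the phases are already fixed by
(\ref{phase}). It is determined in section 4.

Adding the contributions, the amplitude is
${\cal M}_h=-(G_F/\sqrt2)\lambda_c\,ef_Bf_Vm_V\,w\,H_h$, where
\begin{align}
H_L&=\bar a\,(I_L-1+\delta_L)+\kappa\,\delta_L+a_7{\cal P},&
{\cal P}&=\frac{\bar m_b(M^2-m_V^2)}{2\pi^2f_Bf_Vm_V}\,T_1,\label{HL}\\
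H_R&=\bar a\,(I_R-1+\delta_R)-\frac{\bar m_s}{\bar m_b}a_7{\cal P},&
\kappa&=\frac{-2a_6M^2}{\bar m_c(\bar m_b+\bar m_c)} .\label{HR}
\end{align}
The scalar operator contributes only through $\delta_L$, since
$\av{V|\bar sP_Rc|0}=0$. The branching ratio is
\begin{equation}\label{BR}
{\cal B}={\cal B}_0\big(|H_L|^2+|H_R|^2\big),\qquad
{\cal B}_0=\tau_{B_c}\frac{\alpha G_F^2|\lambda_c|^2E}{4M^2}(f_Bf_Vm_V)^2 .
\end{equation}

\section{One-loop and relativistic corrections to the form factors $I_L$ and
$I_R$}

Let the radiating quark have mass $m_1$ and its partner mass $m_2$. Emission
from the antiquark follows by charge conjugation. In the one-loop matching
$M=m_1+m_2$, and we define
\begin{equation}
x_i=m_i/M,\qquad \rho=m_1/m_2,\qquad t=2E/m_1,\qquad a_s=\alpha_sC_F/4\pi .
\end{equation}
We treat the currents $\Gamma=\slashed\eta^*$ ($\sigma=-1$) and
$\Gamma=\slashed\eta^*\gamma_5$ ($\sigma=+1$) together. The traces
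$\tau(G)=\Tr[\Gamma\slashed\epsilon^*G\gamma_5]$ satisfy
\begin{equation}\label{tau}
\tau(\slashed v\slashed q)=\sigma\,\tau(\slashed q\slashed v),\qquad
\tau(1)=\frac{1+\sigma}{2E}\,\tau(\slashed q\slashed v).
\end{equation}
Every graph is therefore the tree graph times $a_sr$, with $r=r_0+\sigma r_1$.
The term $r_0$ corrects the helicity present at tree level, and $r_1$ feeds the
opposite helicity. We use Feynman gauge and dimensional regularization with
anticommuting $\gamma_5$. The relative momentum is set to zero before
integration, which yields the hard coefficient directly.

For gluon momentum $l$, put $\omega=2v\cdot l$, $l_+=q\cdot l/E$,
$l_-=\omega-l_+$ and ${\bf l}^2=l_+l_--l^2$. The denominators are
\begin{equation}
D_0=l^2,\quad D_1=l^2+m_1\omega,\quad D_2=l^2-m_2\omega,\quad
D_3=D_1-2E(l_++m_1).
\end{equation}
We write $\av f_{ij\ldots}=\int\frac{d^dl}{i\pi^{d/2}}\,f/(D_iD_j\cdots)$, with
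$\av f_\Box=\av f_{0123}$ and $B_{ij}=\av1_{ij}$. The relation
$MD_0=m_2D_1+m_1D_2$ implies
\begin{equation}\label{pf}
B_{12}=x_1B_{01}+x_2B_{02},\qquad
\av f_{123}=x_1\av f_{013}+x_2\av f_{023}.
\end{equation}

We first collect the integrals. Let
\begin{equation}
\cosh\theta=\frac{m_1^2+m_2^2-m_V^2}{2m_1m_2},\qquad
\vartheta=\theta\tanh\frac\theta2,\qquad \vartheta_0=(x_1-x_2)\ln\rho .
\end{equation}
The standard two-point functions give $B_{02}-B_{01}=2\ln\rho$ and
\begin{align}
b_1&\equiv B_{03}-B_{01}=\frac{t\ln t}{1-t},\qquad
b_2\equiv B_{23}-B_{12}=\frac{M^2-m_V^2}{m_V^2}(\vartheta-\vartheta_0),
\nonumber\\
b_3&\equiv B_{23}-B_{03}=b_2-b_1+2x_2\ln\rho .
\end{align}
In the triangle we introduce Feynman parameters and integrate at fixed
$z=-l_+$. With $\Theta$ the step function,
\begin{equation}\label{zrep}
\av{f(l_+)}_{023}=-\frac1{2Em_2}\int_{-m_2}^{m_1}\frac{dz\,f(-z)}{m_1-z}
\ln\frac{z^2+2E(m_1-z)(m_2+z)/M}{z^2+t\,z(m_1-z)\Theta(z)} .
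\end{equation}
This gives $m_1m_2\av1_{023}=-K/t$ and $m_1\av{l_+}_{023}=S$. In the same way
$m_1^2\av1_{013}=-K_1/t$ and $m_1M\av1_{123}=-K_2/t$. Here
\begin{align}
K_1&=\frac{\pi^2}6-\Li(1-t),\qquad K=K_2-K_1,\qquad
S=\frac{b_2+\rho(b_2-b_1+K)}t,\nonumber\\
K_2&=2\,{\rm Re}\,\Li\Big(\frac1{x_1}\Big)
-\Li\Big(1-\frac{e^\theta}\rho\Big)-\Li\Big(1-\frac{e^{-\theta}}\rho\Big).
\end{align}
Canceling numerators against denominators gives $m_2\av\omega_{023}=b_3$ and
\begin{equation}
\av{{\bf l}^2}_{013}=-\frac{B_{03}}2+\frac{b_1+K_1}t,\qquad
\av{{\bf l}^2}_{123}=-\frac{B_{23}}2+\frac{b_2+x_1K_2}t .
\end{equation}

Only one box integral has to be calculated. We have
$\av{l_+}_\Box=\av f_{023}-\av f_{012}$ with $f=l_+/[2E(l_++m_1)]$. The weight
for $\av f_{012}$ is the $E\to0$ limit of the weight in (\ref{zrep}), and
dimensional regularization prescribes the principal value at $z=0$. The result
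is
\begin{equation}
4E^2m_2\av{l_+}_\Box=-K+t\Big(\ln\frac t{x_2}-\vartheta\Big)
+t(\ln x_1-x_2\ln\rho)=t\Phi-K,
\end{equation}
where $\Phi=\ln t+x_1\ln\rho-\vartheta$. The other boxes follow from
$\omega=(D_0-D_2)/m_2$, from ${\bf l}^2=\omega l_+-l_+^2-D_0$, and from
$\av{l_+}_{012}=(\ln\rho)/M$:
\begin{align}
2Em_2\av{\omega l_+}_\Box&=b_2-b_1+K-x_2K_2,\nonumber\\
J\equiv2Em_2\av{{\bf l}^2}_\Box&=b_2-b_1+K-\frac Kt-\frac S\rho
+\ln(\rho t)-\vartheta,\\
Z\equiv2m_1\av{(m_2-m_1+\omega){\bf l}^2}_\Box
&=\frac{2(1-\rho)}tJ-\rho b_3+\frac{2\rho}t(b_2-b_1+x_1K_2-K_1).\nonumber
\end{align}

We now turn to the four graphs. Put $b_4=(1+b_1)/(1-t)$ and $g=2b_1+tb_4$. After
on-shell mass subtraction, the self-energy insertion on the line with momentum
$k=m_1v-q$ is $-(\slashed k-m_1)(B_{01}+g)+m_1(4b_1-g)$. With (\ref{tau}) this
gives
\begin{equation}
r_{\rm self}=-B_{01}-g-(1-\sigma)\frac{4b_1-g}t .
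\end{equation}
For the photon vertex we use Feynman parameters $x$ for $D_3$ and $\xi$ for
$D_0$. With $\Delta=(1-\xi)^2+x\xi t$,
\begin{align}
r_\gamma&=B_{01}-4+2\int_{x+\xi\le1}\!dx\,d\xi
\left[\frac{1-\xi^2+\xi(1-x)t-(1-\sigma)\xi}\Delta-\ln\Delta\right]\nonumber\\
&=B_{01}-2-b_1+\frac2t\big[K_1+(2-\sigma)b_1\big].
\end{align}
For the weak vertex we use
$\gamma_\alpha\Sigma(1+\slashed v)\gamma_5\gamma^\alpha
=2\slashed v\slashed\epsilon^*\slashed q\gamma_5$. The ultraviolet pole
multiplies $(2-d)^2$ and leaves an extra constant $-2$, so
\begin{align}
r_W&=-2+2\av{(l_-+m_1-2E)(l_+-m_2)+\sigma m_1m_2}_{023}\nonumber\\
&=B_{23}-2-(2+\rho)b_3+2S\Big(2+\frac1\rho-t\Big)+\frac{2(1-t-\sigma)}tK .
\end{align}
For the box we use
$\gamma_\alpha(1+\slashed v)\gamma_5\gamma^\alpha=(2\slashed v-4)\gamma_5$ and
obtain
\begin{align}
r_\Box={}&4m_1E\av{2m_1m_2+(m_2-m_1+\omega)l_+-D_0}_\Box-(1+\sigma)Z\nonumber\\
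&-2m_1\av{m_2+l_++\sigma(m_2+l_-)}_{023}.
\end{align}
Only the scalar box is infrared divergent, and its coefficient is the same in
$d$ dimensions. We eliminate it with $2Em_1=D_1-D_3-2El_+$:
\begin{align}
r_\Box={}&-4m_1m_2\av1_{012}+2\rho\Big(b_2-b_1+K+\frac Kt\Big)
-2(1+\rho)\Phi-2S\nonumber\\
&+2\sigma\Big(S+\frac Kt-\rho b_3\Big)-(1+\sigma)Z .
\end{align}

The form factors (\ref{Idef}) are normalized to $f_B$. Wave function
renormalization therefore cancels, and we must subtract the vertex graph of the
decay constant (cf.\ \cite{BF}),
\begin{align}
r_f&=\av{-4m_1m_2+(m_1-m_2)\omega+(d-2)(D_0-\omega^2/2)}_{012}\nonumber\\
&=-4m_1m_2\av1_{012}+x_2B_{01}+x_1B_{02}.
\end{align}
All divergences cancel in $r_{\rm self}+r_\gamma+r_W+r_\Box-r_f$, which leaves
\begin{align}
r_0={}&-3-2K-2(1+\rho)\Phi-2\vartheta_0-2b_1-b_2-(2+\rho)b_3+2S-Z\nonumber\\
&+\frac2t\Big[K_2+(1+\rho)\Big(K+\frac{b_2}\rho\Big)\Big],\label{r0}\\
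r_1={}&2S-2\rho b_3-b_4-Z .\label{r1}
\end{align}

These expressions can be checked in three limits.
\begin{itemize}
\item For $m_1=m_2$ and $m_V=0$ we have $t=2$, $b_1=-2\ln2$, $b_2=-2$,
$K_1=K=\pi^2/4$ and $\Phi=\ln2$. Then $r_0-r_1=\pi^2/2-4$. This is the known
correction $\pi^2/2-10$ to the ${}^1S_0\to\gamma\gamma$ amplitude \cite{HB},
minus the correction $-6$ to the decay constant.
\item For $\rho\to0$ at fixed $y=2E/M$ we find $r_1\to0$ and
\[
r_0\to-\ln^2t+2\ln t-\frac{y\ln y}{1-y}-2\Li(1-y)-3-\pi^2 .
\]
The same result follows from the $B\to\gamma\ell\nu$ factorization formula
\cite{BR} with the one-loop nonrelativistic distribution amplitude of
\cite{BeF}.
\item For $E\to\infty$ we find $r_1\to-\rho\ln x_1$. This reproduces the
difference between the two light-cone kernels of \cite{GKN}.
\end{itemize}

For the relativistic correction we take on-shell momenta $p_1=(E_1,{\bf k})$ and
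$p_2=(E_2,-{\bf k})$ with $E_1+E_2=M$. The spin-singlet projector is
proportional to $(\slashed p_1+m_1)(\slashed p_2+m_2)\gamma_5$. In the ratio of
the tree graph to the decay constant, $1/x_1$ is replaced by the angular average
of
\begin{equation}
\frac M{E_1+k_z}\left[1+\frac{m_2-m_1}{m_1E_2+m_2E_1}
\Big(k_z-(1+\sigma)\frac{{\bf k}_\perp^2}{2E}\Big)\right].
\end{equation}
For equal masses and quark velocity $\beta$, this gives the familiar factor
$\frac1{2\beta}\ln\frac{1+\beta}{1-\beta}$. At this order we define
$x_1=(M+m_1-m_2)/2M$, which involves only the meson mass and the quark mass
difference. Then $E_1=x_1M+(1-\rho){\bf k}^2/4m_1$, and the relative correction
is $(v_0+\sigma v_1){\bf k}^2/m_1^2$ with
\begin{equation}\label{v}
v_1=-\frac{1-\rho}{3t},\qquad v_0=\frac{5\rho-1}{12}+v_1 .
\end{equation}
This agrees with the coefficients $c_2^{V,0}$ and $c_2^{A,0}$ in the arXiv
version of \cite{WZ} if their overall sign is reversed.

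Let $\varepsilon_i^Q=a_sr_i+v_i\av{{\bf k}^2}/m_Q^2$, evaluated with the quark
$Q$ as the emitter. The corrected form factors are
\begin{equation}\label{I}
I_L=\frac{Q_c}{x_c}(1+\varepsilon_0^c)-\frac{Q_b}{x_b}\varepsilon_1^b,\qquad
I_R=-\frac{Q_b}{x_b}(1+\varepsilon_0^b)+\frac{Q_c}{x_c}\varepsilon_1^c .
\end{equation}

\section{QCD sum rule for the sign of the penguin form factor}

We need the sign of the rephasing-invariant product $f_Bf_VT_1$. Take the
currents $j_V=-\bar c\slashed\eta^*s$ and $j_B=\bar c\gamma_5b$, so that
$j_B^\dagger=-\bar b\gamma_5c$. By (\ref{phase}), both couple to their mesons
with a positive constant. For $h=L$ consider
\begin{equation}
F=i^2\!\int d^4x\,d^4y\,e^{ipy-iPx}
\av{0|T\{j_V(y)\,[\bar s\Sigma P_Rb](0)\,j_B^\dagger(x)\}|0}.
\end{equation}
Its hadronic representation is
\begin{equation}\label{had}
F=-2(p\cdot q)w\,\frac{f_BM^2}{m_b+m_c}\,
\frac{f_Vm_V\,T_1}{(M^2-P^2)(m_V^2-p^2)}+\text{higher states}.
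\end{equation}
On the QCD side, with $a=k+p$ and $b=k+P$, the bare loop is
\begin{align}
F&=-iN_c\int\frac{d^4k}{(2\pi)^4}\,
\frac{N}{(a^2-m_s^2)(b^2-m_b^2)(k^2-m_c^2)},\nonumber\\
N&=\Tr[\slashed\eta^*(\slashed a+m_s)\,\Sigma\,(m_b-\slashed b)
(\slashed k+m_c)],
\end{align}
where we used $\Sigma\gamma_5=\Sigma$. Put $x=a\cdot q/p\cdot q$ and
$\bar x=1-x$. For $N=1$ the loop equals
\begin{equation}
-\frac{N_c}{16\pi^2}\int_0^1\!\frac{dx}{x^2\bar x}\int_0^\infty\!
\frac{d{\bf k}_\perp^2}{(s_b-P^2)(s_s-p^2)},\qquad
s_{b,s}=\frac{{\bf k}_\perp^2+m_{b,s}^2}{x}
+\frac{{\bf k}_\perp^2+m_c^2}{\bar x}.
\end{equation}

The double spectral density requires $N$ with all three quarks on shell. There
$-2a\cdot k=s_s-m_s^2-m_c^2$. Using $\Sigma\slashed b=\Sigma\slashed a$ and
$(k\cdot\epsilon^*)(k\cdot\eta^*)\to-w{\bf k}_\perp^2/2$, we find
\begin{equation}
\Tr[\slashed\eta^*\slashed a\,\Sigma\,\slashed a\slashed k]
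=4w(p\cdot q)\big[\bar xm_s^2+{\bf k}_\perp^2+2x\,a\cdot k\big]
=-4w(p\cdot q)\frac x{\bar x}({\bf k}_\perp^2+xm_c^2).
\end{equation}
This trace enters $N$ with a minus sign. The remaining terms of $N$ add up to
$4w(p\cdot q)(xm_bm_c+\bar xm_bm_s+xm_sm_c)$. We equate the coefficient of
$w\,p\cdot q$ with that in (\ref{had}), apply the double Borel transformation
and subtract the continuum. The sum rule is
\begin{align}\label{SR}
\frac{f_Bf_Vm_VM^2}{m_b+m_c}\,T_1=\frac{N_c}{8\pi^2}\int_\Omega
\frac{dx\,d{\bf k}_\perp^2}{x^2\bar x^2}\,
&\Big[(\bar xm_b+xm_c)(\bar xm_s+xm_c)+x{\bf k}_\perp^2\Big]\nonumber\\
&\times e^{(M^2-s_b)/M_1^2+(m_V^2-s_s)/M_2^2},
\end{align}
where $\Omega$ is the duality region. Overlap integrals of this type are
familiar from the dispersive quark model \cite{MS}.

The integrand of (\ref{SR}) is positive at every point. The leading-order sum
rule therefore gives $T_1>0$ for all quark masses, Borel parameters and duality
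regions. Since $a_7<0$, the penguin term in (\ref{HL}) is negative. The dominant
annihilation term $\bar aQ_c/x_c$ is positive, so the two interfere
destructively.

This sign can be checked without sum rules. For $m_c,m_V\ll M$,
Eq.~(\ref{HL}) becomes
\begin{equation}
\frac{H_L}{\cal P}\to a_7+\bar a\,\frac{2\pi^2Q_cf_Bf_Vm_V}{T_1M^2m_c}.
\end{equation}
With $Q_c\to Q_u$ and $m_c\to\lambda_B$, this is the $B^-\to\rho^-\gamma$ result
in Eqs.~(52) and (53) of \cite{BB}, in both sign and normalization.

\section{Numerical analysis}

We take $M=6.2745$~GeV, $m_V=2.1122$~GeV, $\tau_{B_c}=0.510$~ps,
$|\lambda_c|=0.0407$ and $\alpha=1/137.04$. At $\mu=m_b$ the running masses are
$\bar m_b=4.18$~GeV, $\bar m_c=0.92$~GeV and $\bar m_s=0.078$~GeV \cite{PDG}.
Lattice QCD gives $f_B=434(15)$~MeV \cite{HPQCD}, and $f_V=274(7)$~MeV with
$f_V^\perp/f_V=0.92(4)$ at 2~GeV \cite{chiQCD}. The last ratio runs to $0.88$ at
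$m_b$. The coefficients are $a_1=1.03$, $a_4=-0.03$ and $a_6=-0.035$. We use
$a_7=-0.40(3)-0.02i$, which covers the values of \cite{BB} with and without
spectator scattering. These inputs give
\begin{equation}
{\cal B}_0=1.42\times10^{-6},\qquad {\cal P}=29.43\,T_1,\qquad \kappa=0.59 .
\end{equation}

In (\ref{I}) we use $x_c=3/13$, which corresponds to a pole mass difference
$m_b-m_c=3.38$~GeV. We vary this difference by $0.1$~GeV. We take
$\alpha_s=0.28(7)$, covering the scales from $m_c$ to $m_b$, and
$\av{{\bf k}^2}=0.5(5)$~GeV$^2$. The quantities common to both emitters are
$\theta=0.9602$, $\vartheta_0=0.6483$, $b_2=-1.7195$ and $\Phi=0.6397$. The
others are listed in Table~\ref{t1}.

\begin{table}[h]\centering\small
\begin{tabular}{|c|ccccccc|cc|}\hline
 &$t$&$b_1$&$b_3$&$K_1$&$K_2$&$S$&$Z$&$r_0$&$r_1$\\\hline
$c$&3.842&$-1.820$&$-1.752$&3.511&7.802&$-0.105$&1.490&$-3.77$&$-0.94$\\
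$b$&1.153&$-1.073$&$-0.091$&1.792&2.990&0.101&$-2.116$&4.75&2.45\\\hline
\end{tabular}
\caption{One-loop functions for emission from the $c$ quark ($\rho=3/10$) and
from the $b$ quark ($\rho=10/3$).}\label{t1}
\end{table}

The form factors are
\begin{align}
I_L&=2.889-0.292-0.007=2.59\pm0.12,\nonumber\\
I_R&=0.433-0.019-0.023=0.39\pm0.03,
\end{align}
where the three terms are the tree, one-loop and relativistic contributions. The
full mass dependence is needed: the $\rho\to0$ formula would give
$r_0^c\simeq-11$ instead of $-3.8$.

For the $D_s^*$ we adopt the model $\phi_\perp\propto u\bar u^\nu$, for which
the integral in (\ref{delta}) equals $(4-\nu^2)/3\nu$. We allow $2\le\nu\le4$,
that is, a mean strange quark momentum fraction between $0.29$ and $0.40$. This
gives $\delta_L=-0.19\pm0.19$. For the uncalculated color-octet, higher-twist
and higher-order terms we add errors of $0.15$ to $H_L$ and $0.10$ to $H_R$.
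These two errors are estimates, not bounds. The helicity amplitudes are
\begin{align}
H_L&=(1.29\pm0.36)-(11.8\pm1.0+0.6i)\,T_1,\nonumber\\
H_R&=-(0.59\pm0.11)+0.22\,T_1 .\label{num}
\end{align}
The annihilation part of $H_L$ would change sign only for $\delta_L<-1$, five
times our central value. Emission from the final meson thus does not alter the
sign found in section 4.

There is no lattice result for $T_1$. The three quark models compared in
\cite{Salam} give $0.085$ \cite{EFG}, $0.181$ \cite{Ivanov} and $0.265$
\cite{LL}. We adopt the middle value and assign it an error of $0.05$. Then
${\rm Re}\,H_L=-0.85\pm0.71$ and $H_R=-0.55\pm0.11$, and
\begin{align}
{\cal B}(B_c\to D_s^*\gamma)&=\big(1.5^{+2.4}_{-1.0}\big)\times10^{-6},
\label{res}\\
{\cal B}(B_c^-\to D_s^{*-}\gamma_R)&=\big(4.3^{+1.9}_{-1.6}\big)\times10^{-7}.
\label{resR}
\end{align}
With the tree-level form factors (\ref{tree}), the central value in (\ref{res})
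would be $0.8\times10^{-6}$. The corrections of section 3 therefore nearly
double the rate.

The right-handed rate (\ref{resR}) varies by less than $10\%$ about its central
value across the three models. It is a lower limit on the total, however
complete the cancellation in $H_L$. The fraction of right-handed photons is
$80\%$, $30\%$ and $8\%$ for the three values of $T_1$. The penguin alone would
give $(\bar m_s/\bar m_b)^2\simeq3\times10^{-4}$. A large right-handed fraction
in this channel would consequently not be a sign of new physics.

\begin{table}[h]\centering
\begin{tabular}{|l|c|c|c|c|}\hline
 &${\cal B}^{EP}$&${\cal B}^{WA}$&Cross term&${\cal B}^{Total}$\\\hline
This work, $T_1=0.085$&1.4&2.8&$-3.7$&0.6\\
This work, $T_1=0.181$&6.5&2.8&$-7.8$&1.5\\
This work, $T_1=0.265$&13.9&2.8&$-11.5$&5.2\\\hline
QCD sum rules \cite{AB}&3.5&15.6&$+5.6$&24.6\\
Bethe--Salpeter \cite{Ju}&1.5&4.3&$+3.8$&9.6\\
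Independent quark model \cite{Barik}&24&45&$+70$&139\\
Perturbative QCD \cite{Du}&3.7&4.9&$+2.8$&11.4\\
Perturbative QCD \cite{Lu}&0.17&0.59&$+0.02$&0.78\\\hline
\end{tabular}
\caption{Branching ratios of $B_c\to D_s^*\gamma$ in units of $10^{-6}$. The
last three rows are as quoted in \cite{AB}. For the last row, \cite{Ju} quotes
$0.22$, $0.74$ and a total of $0.70$, which would imply a negative cross
term.}\label{t2}
\end{table}

Table~\ref{t2} compares the predictions. Its first row isolates the effect of
the sign. There our separate EP and WA rates are close to those of \cite{Ju},
but the total is sixteen times smaller. With the sign reversed we would obtain
$8.0\times10^{-6}$, near their value.

The total of \cite{Ju} is lowered to $6.3\times10^{-6}$ mainly by the
color-favored cascade $B_c\to D_s^*\psi$, $\psi\to\gamma$. That cascade is a
hadronic representation of emission from the charm quark in the matrix element
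(\ref{Idef}). It is already accounted for by $I_h$ and must not be added to our
amplitude.

For $B_c\to D^*\gamma$ we replace $s$ by $d$. The coefficients $a_4$, $a_6$ and
$a_7$ are then multiplied by
$\zeta=-V_{tb}V_{td}^*/V_{cb}V_{cd}^*\simeq0.84+0.35i$. We neglect the difference
between up and charm loops in $a_7$. We keep the same $I_h$, since $E$ changes
by only $1\%$. The inputs are $m_V=2.010$~GeV, $f_V=234$~MeV \cite{chiQCD},
$|\lambda_c|=0.0094$, $\delta_L=-0.3\pm0.2$ (for $\nu\simeq3.5$) and $T_1=0.144$
\cite{Ivanov}, to which we assign an error of $0.04$. Then
${\cal B}_0=5.1\times10^{-8}$, $H_L=1.33-(2.33+0.11i)\zeta$ and $H_R=-0.61$. The
CP-averaged branching ratio is
\begin{equation}
{\cal B}(B_c\to D^*\gamma)=\big(7^{+7}_{-4}\big)\times10^{-8},
\end{equation}
to be compared with $2.8\times10^{-6}$ in \cite{AB}.

To conclude, annihilation and the penguin largely cancel in the left-handed
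amplitude of $B_c\to D_s^*\gamma$, and the branching ratio is of order $10^{-6}$
rather than $10^{-5}$. The right-handed rate is predicted with almost no input
from the penguin form factor. The total rate remains uncertain, mainly through
$T_1$. A lattice value of $T_1$ can be inserted directly into (\ref{num}).

\begin{thebibliography}{99}
\bibitem{Du} D.~S.~Du, X.~L.~Li and Y.~D.~Yang, Phys.\ Lett.\ B {\bf 380}, 193
(1996).
\bibitem{Lu} G.~R.~Lu, C.~Yue, Y.~G.~Cao, Z.~H.~Xiong and Z.~J.~Xiao, Phys.\
Rev.\ D {\bf 54}, 5647 (1996).
\bibitem{Barik} N.~Barik, S.~Naimuddin, S.~Kar and P.~C.~Dash, Phys.\ Rev.\ D
{\bf 63}, 014024 (2001).
\bibitem{AB} K.~Azizi and V.~Bashiry, Phys.\ Rev.\ D {\bf 76}, 114007 (2007),
arXiv:0708.2068.
\bibitem{Ju} W.~L.~Ju, T.~Wang, Y.~Jiang, H.~Yuan and G.~L.~Wang,
arXiv:1511.03805.
\bibitem{Salam} Q.~M.~U.~Salam, I.~Ahmed and R.~Khalid, arXiv:2612.42718.
\bibitem{WZ} W.~Wang and R.~L.~Zhu, arXiv:1501.04493.
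\bibitem{GP} B.~Grinstein and D.~Pirjol, Phys.\ Rev.\ D {\bf 62}, 093002 (2000).
\bibitem{KW} A.~Khodjamirian and D.~Wyler, hep-ph/0111249.
\bibitem{KN} A.~L.~Kagan and M.~Neubert, Phys.\ Lett.\ B {\bf 539}, 227 (2002).
\bibitem{BB} S.~W.~Bosch and G.~Buchalla, Nucl.\ Phys.\ B {\bf 621}, 459 (2002),
hep-ph/0106081.
\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys.\ Rev.\ D
{\bf 51}, 1125 (1995).
\bibitem{BF} E.~Braaten and S.~Fleming, Phys.\ Rev.\ D {\bf 52}, 181 (1995).
\bibitem{HB} I.~Harris and L.~M.~Brown, Phys.\ Rev.\ {\bf 105}, 1656 (1957).
\bibitem{BR} M.~Beneke and J.~Rohrwild, Eur.\ Phys.\ J.\ C {\bf 71}, 1818
(2011).
\bibitem{BeF} G.~Bell and T.~Feldmann, JHEP {\bf 04}, 061 (2008).
\bibitem{GKN} Y.~Grossman, M.~K\"onig and M.~Neubert, JHEP {\bf 04}, 101 (2015).
\bibitem{MS} D.~Melikhov and B.~Stech, Phys.\ Rev.\ D {\bf 62}, 014006 (2000).
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D {\bf 110},
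030001 (2024).
\bibitem{HPQCD} B.~Colquhoun et al.\ (HPQCD), Phys.\ Rev.\ D {\bf 91}, 114509
(2015).
\bibitem{chiQCD} Y.~Chen et al.\ ($\chi$QCD), arXiv:2008.05208.
\bibitem{EFG} D.~Ebert, R.~N.~Faustov and V.~O.~Galkin, Phys.\ Rev.\ D {\bf 82},
034032 (2010).
\bibitem{Ivanov} M.~A.~Ivanov, J.~N.~Pandya, P.~Santorelli and N.~R.~Soni,
arXiv:2404.15085.
\bibitem{LL} Y.~S.~Li and X.~Liu, Phys.\ Rev.\ D {\bf 108}, 093005 (2023).
\end{thebibliography}
\end{document}
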